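\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\law}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\KL}[2]{D(#1\mathbin\Vert #2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Concentration for Sums of Log-Concave Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

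\begin{document}
\maketitle
\begin{abstract}
Let \(\mu\) be the law of a sum of at least \(\log^4(en)\) independent copies
of a centred log-concave vector in \(\R^n\), and let \(Z_p\) be its
\(L_p\)-centroid body. We prove that
\(\mu(A+CZ_p)\ge\min\{e^p\mu(A),1/2\}\) for every Borel set \(A\) and every
\(p\ge2\), with an absolute constant \(C\). For such sums this establishes the
optimal concentration conjecture of Lata{\l}a and Wojtaszczyk and, in the
symmetric case, their infimum convolution conjecture. The summands may also
have different laws. The underlying transport inequality has the Cram\'er
transform as its cost, with an asymptotically sharp constant.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let \(S\in\R^n\) be a centred log-concave random vector with law \(\mu\). Set
\[
 \Lambda(\theta)=\log\E e^{\ip\theta S},\qquad
 \Lambda^*(x)=\sup_\theta\bigl(\ip\theta x-\Lambda(\theta)\bigr),
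\]
and let \(Z_p\) be the convex body with support function
\(\theta\mapsto\|\ip\theta S\|_p\). For symmetric \(\mu\), \citet{lw}
conjectured that an absolute constant \(C\) satisfies the optimal
concentration inequality
\begin{equation}\label{eq:CI}
 \mu(A+CZ_p)\ge\min\{e^p\mu(A),1/2\}
 \qquad(A\subset\R^n\text{ Borel},\ p\ge2)
\end{equation}
and, for all bounded measurable \(f\), the infimum convolution inequality
\begin{equation}\label{eq:IC}
 \int\exp\Bigl(\inf_y\Bigl\{f(y)+\Lambda^*\Bigl(\frac{x-y}{C}\Bigr)\Bigr\}\Bigr)\dd\mu(x)
 \int e^{-f}\dd\mu\le1.
\end{equation}
Both statements are invariant under linear isomorphisms, so we normalise the
covariance. We study vectors of the form
\begin{equation}\label{eq:sum}
 S=X_1+\dots+X_J,\qquad \Cov S=\Id,\qquad \Cov X_j\preceq\varepsilon\,\Id,
\end{equation}
where the \(X_j\) are independent, centred and log-concave, and
\(0<\varepsilon\le1\). For identically distributed summands one can take
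\(\varepsilon=1/J\). The letters \(C,c\) denote positive absolute constants
that may change from line to line.

\begin{theorem}\label{thm:main}
Let \(S\) be as in \eqref{eq:sum}, with \(\varepsilon\le\log^{-4}(en)\).
Then its law satisfies \eqref{eq:CI}. If the law is symmetric, it also
satisfies \eqref{eq:IC}.
\end{theorem}

We deduce this from a transport inequality, in which \(\KL\nu\mu\) denotes
relative entropy.

\begin{theorem}\label{thm:transport}
Let \(\mu\) be the law of a sum \eqref{eq:sum}. Let \(p\ge1\),
\(0<\eta\le1\), and let \(\nu\) be a probability law with
\(\KL\nu\mu\le p\). There are jointly distributed vectors \(S,U,V\) with
\(S\sim\mu\) and \(S+U+V\sim\nu\) such that
\begin{equation}\label{eq:transport}
 \E\Lambda^*(U)\le(1+\eta)p,\qquad
 \E|V|^2\le\frac{C\varepsilon}{\eta^2}\log^3\!\Bigl(\frac{en}{\eta\varepsilon}\Bigr)\,p.
\end{equation}
\end{theorem}

Thus polylogarithmically many summands suffice for Lipschitz functions, in any
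norm and at every deviation level, to concentrate as well as linear ones.
Corollary~\ref{cor:chernoff} turns this into a nonlinear Chernoff bound. We do
not prove the conjectures for an arbitrary log-concave law, which is the case
\(\varepsilon=1\).

Inequality \eqref{eq:IC} is the property \((\tau)\) of \citet{maurey} with
the best possible cost, up to dilation. \citet{lw} proved \eqref{eq:CI} and
\eqref{eq:IC} for symmetric log-concave products and for uniform laws on
\(\ell_r\) balls. Several consequences of the conjectures are now theorems:
the Kannan--Lov\'asz--Simonovits (KLS) inequality \citep{bk,bkl,sz}, the
logarithmic Sobolev inequality for subgaussian log-concave laws \citep{openai},
and the comparison of weak and strong moments \citep{zhang}. For \(J\)
identically distributed summands, the KLS inequality and the tensorisation
theorem of \citet{bl} give concentration with a Euclidean ball of radius
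\(C(\sqrt p+p/\sqrt J)\), which has the right size for \(p\le J\). Also,
\citet[Section~10]{harge} obtains, for normalised sums with
\(J\ge\log(en)\), Gaussian concentration on a convex set of measure at least
\(1-e^{-J}\). Once \(p\) exceeds \(J\), the body \(Z_p\) can be far from a
ball, because of exponential tails in some directions and bounded support in
others. Theorem~\ref{thm:main} covers this range as well.

We transport the summands one after another, as in the method of
\citet{marton}. Each displacement is split into a conditional barycentre, whose
Cram\'er cost is paid exactly by the entropy, and a centred remainder. The
remainders are martingale differences, so a polylogarithmic loss in each of them
is harmless. The work lies in bounding a remainder in \(L^2\), since a law with
exponential tails has no quadratic transport inequality. Using the comparison of
information budgets of \citet{zhang}, we first decompose the changed law into
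pieces whose barycentres are hard to move by further conditioning. Such a piece
has small entropy relative to a subgaussian log-concave modification of the
reference law, to which the theorem of \citet{openai} applies. A
one-dimensional convolution allows us to subtract the barycentre of the piece
before making this comparison. The outcome is Proposition~\ref{prop:one}, from
which both theorems follow.

\section{Information budgets and stable barycentres}\label{sec:budgets}

Let \(Y\) have law \(\nu\) and barycentre \(m_\nu\). A \emph{label} of \(Y\)
is a countably valued random variable \(L\), defined on an extension of the
probability space. Writing \(\nu_L\) for the conditional law of \(Y\) and
\(I\) for mutual information, we have the chain rule
\begin{equation}\label{eq:chain}
 \E\KL{\nu_L}\mu=\KL\nu\mu+I(L;Y).
\end{equation}
If \(\nu\) has finite second moment, put
\[
 \psi_\nu(h)=\sup\bigl\{\E|\E[Y\mid L]-m_\nu|^2: I(L;Y)\le h\bigr\},\qquad
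 \tau_\kappa(\nu)=\sup_{h\ge0}\bigl(\psi_\nu(h)-\kappa h\bigr).
\]
By martingale convergence, finitely valued labels give the same supremum. The
quantity \(\tau_\kappa(\nu)\) is finite, nonnegative and nonincreasing in
\(\kappa>0\). If \(X\sim\mu\) is centred and log-concave with covariance at
most \(\Id\), then \(\E e^{c|\ip uX|}\le2\) for unit vectors \(u\), so the
variational formula for entropy gives
\begin{equation}\label{eq:first}
 \E|\ip uY|\le C\bigl(\KL\nu\mu+1\bigr)\qquad(|u|=1).
\end{equation}

We begin with two Gaussian comparisons. They are versions, with an information
constraint, of the comparisons of norms obtained through stochastic localisation
by \citet{el} and \citet{bizk}.

\begin{lemma}\label{lem:gauss}
Let \(X\in\R^n\) have a log-concave law \(\mu\).
\begin{enumerate}
\item[(a)] If \(\Cov X\preceq\Id\), then \(\psi_\mu(h)\le C(h+1)\log(en)\)
for \(h\ge0\).
\item[(b)] Suppose that \(X\) is isotropic, and that a random vector \(\theta\)
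with \(|\theta|\le1\) is coupled with a standard Gaussian vector \(G\). Then
\(\theta\) can be coupled with \(X\) so that \(I(\theta;X)\le I(\theta;G)\) and
\(\E\ip\theta G\le C\sqrt{\log(en)}\,\E\ip\theta X+1\).
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), \(X-\E X\) is the image of an isotropic vector of dimension at most
\(n\) under an injective linear contraction, so we may assume isotropy in both
parts. Observe \(tX+W_t\), where \(W\) is an independent Brownian motion, and
write \(\E_t\), \(a_t\) and \(A_t\) for the conditional expectation, mean and
covariance at time \(t\). We use the standard facts \citep{eldan13,kl} that
\(A_t\preceq t^{-1}\Id\), that \(a_t\to X\), and that
\[
 \mathrm da_t=A_t\dd B_t,\qquad
 \mathrm dA_t=\sum_iH_{i,t}\dd B_t^i-A_t^2\dd t,\qquad
 H_{i,t}=\E_t\bigl[(X-a_t)_i(X-a_t)^{\otimes2}\bigr],
\]
for a Brownian motion \(B\). Every isotropic log-concave \(Z\) satisfies
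\(\|\E[\ip uZ Z^{\otimes2}]\|_{\mathrm{HS}}^2\le8|u|^2\); see \citet{letwin}
and \citet[Section~1]{bkl}. Applied to the conditional law, this gives
\(\sum_iH_{i,t}^2\preceq8\|A_t\|^3\Id\).

Let \(\sigma\) be the first time at which \(\|A_t-\Id\|=1/2\), and let \(N_t\)
be the martingale part of \(A_{t\wedge\sigma}-\Id\). The second derivative of
\(N\mapsto\tr e^N\) in direction \(H\) is at most \(\tr(e^NH^2)\). Hence
\(e^{-27\gamma^2t/2}\tr e^{\gamma N_t}\) is a supermartingale for every real
\(\gamma\). If \(\sigma<t_0\le1/9\), then \(\|N_\sigma\|\ge1/4\). Taking
\(\gamma=\pm1/(108t_0)\), we obtain
\[
 \Prob(\sigma<t_0)\le2n\,e^{-1/(864t_0)}\le n^{-2}
 \qquad\text{for }t_0=c/\log(en).
\]

For (a), put \(\Delta=a_{t_0}-a_{\sigma\wedge t_0}\) and \(M=X-\Delta\).
Since \(\E|\Delta|^4\le16\E|X|^4\le Cn^2\), Cauchy--Schwarz gives
\(\E|\Delta|^2\le C\). The vector \(M\) is the limit of a martingale whose
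quadratic variation in each unit direction is at most \(9t_0/4+1/t_0\). Thus
\(\log\E e^{\ip uM}\le C|u|^2\log(en)\), and the variational formula gives
\(\E|\E[M\mid L]|^2\le C\log(en)\,I(L;M)\). With \(W\) independent of
\((X,L)\) we have \(I(L;M)\le I(L;X)\), which proves (a).

For (b), take another independent Brownian motion \(B'\) and define
\[
 \mathrm d\beta_t=\tfrac12A_t^{-1}\dd B_t+\bigl(\Id-\tfrac14A_t^{-2}\bigr)^{1/2}\dd B_t'
 \quad(t<\sigma),\qquad \mathrm d\beta_t=\mathrm dB'_t\quad(t\ge\sigma).
\]
Then \(\beta\) is a Brownian motion whose covariation with \(a\) is
\(\tfrac12(t\wedge\sigma)\Id\). Realise \(G\) as \(\beta_{t_0}/\sqrt{t_0}\)
and draw \(\theta\) from its conditional law given \(G\), using fresh
randomness. Data processing gives \(I(\theta;X)\le I(\theta;G)\).
Representing \(\E[\theta\mid G]-\E\theta\) as a stochastic integral against
\(\beta\) shows that
\(2\E\ip\theta X=\E\ip\theta{\beta_{\sigma\wedge t_0}}\). Since
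\(\E|\beta_{t_0}-\beta_{\sigma\wedge t_0}|^2\le nt_0\Prob(\sigma<t_0)\le t_0\),
we conclude that \(\E\ip\theta G\le2t_0^{-1/2}\E\ip\theta X+1\).
\end{proof}

To pass from \(\mu\) to a changed law we use the following result of
\citet[Proposition~2.2]{zhang}, which rests on entropy interpolation and the
resampling of labels. For affine functions \(v_1,\dots,v_k\) and a law \(\rho\)
on their indices, let \(R_\alpha(h)\) be the supremum of \(\E v_L(W)\) over
couplings of \(L\sim\rho\) and \(W\sim\alpha\) with \(I(L;W)\le h\). If \(\mu\)
is log-concave with compact support and \(D=\KL\nu\mu<\infty\), then
\begin{equation}\label{eq:zhang}
 R_\nu(h+\delta)-R_\nu(\delta)\le(1+D/\delta)\bigl(R_\mu(h)-R_\mu(0)\bigr)
 \qquad(h\ge0,\ \delta>0).
\end{equation}

\begin{lemma}\label{lem:budget}
Let \(\mu\) be log-concave on \(\R^n\) with covariance at most \(\Id\), and let
\(\nu\) have compact support and \(D=\KL\nu\mu<\infty\). For \(h\ge0\) and
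\(\delta>0\),
\[
 \psi_\nu(h)\le2\psi_\nu(\delta)+C(1+D/\delta)^2(h+1)\log(en).
\]
\end{lemma}

\begin{proof}
Condition \(\mu\) on a large ball containing the support of \(\nu\). This does
not increase \(D\) and leaves the covariance below \(2\,\Id\). Let \(L\) be a
finitely valued label with \(I(L;Y)\le h\), and put
\(\xi_i=\E[Y\mid L=i]-m_\nu\) and \(g=\E|\xi_L|^2\). Take
\(v_i=\ip{\xi_i}\cdot\) and \(\rho=\law(L)\), so that
\(R_\nu(h+\delta)\ge g\). Since \(\E\xi_L=0\), we have \(R_\mu(0)=0\), and
Cauchy--Schwarz gives \(R_\alpha(s)\le\sqrt{g\,\psi_\alpha(s)}\) for
\(\alpha\in\{\mu,\nu\}\). Therefore \eqref{eq:zhang} yields
\[
 \sqrt g\le\sqrt{\psi_\nu(\delta)}+(1+D/\delta)\sqrt{\psi_\mu(h)},
\]
and Lemma~\ref{lem:gauss}(a) completes the proof.
\end{proof}

The term \(\psi_\nu(\delta)\) can be removed by repeated conditioning. This is
an energy-increment argument, in the spirit of the low-entropy decompositions of
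\citet{austin} and \citet{eldan20}. For \(0<\eta\le1\) and a sufficiently
large absolute constant \(C_0\), put
\[
 \kappa_\eta=C_0\,\eta^{-2}\log^3(en/\eta).
\]

\begin{proposition}[Decomposition into stable pieces]\label{prop:regular}
Let \(\mu\) be centred and log-concave on \(\R^n\) with covariance at most
\(\Id\). If \(Y\sim\nu\) and \(\KL\nu\mu\le q\), where \(q\ge1\), then there
is a label \(L\) with compactly supported conditional laws such that
\[
 I(L;Y)\le\eta q,\qquad \E\,\tau_{\kappa_\eta}(\nu_L)\le\kappa_\eta q.
\]
\end{proposition}

\begin{proof}
We first confine \(Y\) to a large cube. An integer-valued variable \(k\) has
entropy at most \(3\sqrt{\E|k|}\), because comparison with the law proportional
to \(e^{-s|k|}\) gives \(H(k)\le s\E|k|+2/s\) for all \(s>0\). Let \(L_0\) be
the point of \(\mathbb Z^n\) nearest to \(Y/r\). Its coordinates are bounded in
absolute value by \(2|Y_i|/r\), so \eqref{eq:first} gives
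\[
 I(L_0;Y)\le H(L_0)\le Cn\sqrt{q/r}\le\eta q/2
\]
when \(r\) is a large enough absolute multiple of \((n/\eta)^2\).

Put \(k_*=\lceil\log_2(nr^2)\rceil\), \(T=2k_*+3\) and \(\gamma=\eta/(6T)\).
We define \(L_1,\dots,L_T\) recursively. On an atom of \(L_i\) with conditional
law \(\alpha\), let \(\delta_\alpha=\gamma(\KL\alpha\mu+q)\), and draw a label
that is admissible for \(\psi_\alpha(\delta_\alpha)\) and attains this supremum
to within \(1\). Append it to \(L_i\) to obtain \(L_{i+1}\). Writing
\(I_i=I(L_i;Y)\), we get \(I_{i+1}-I_i\le\gamma(2q+I_i)\) from
\eqref{eq:chain}. By induction, \(I_i\le\eta q/2+3\gamma qi\le\eta q\) for
\(i\le T\).

Lemma~\ref{lem:budget} gives
\(\tau_\kappa(\alpha)\le2\psi_\alpha(\delta_\alpha)+\kappa\) with
\(\kappa=C\gamma^{-2}\log(en)\ge2\). In terms of the gains
\(g_i=\E|\E[Y\mid L_{i+1}]-\E[Y\mid L_i]|^2\), this becomes
\begin{equation}\label{eq:gain}
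 \E\,\tau_\kappa(\nu_{L_i})\le2g_i+2\kappa.
\end{equation}
On each atom of \(L_i\), regard the next three refinements as one label.
Orthogonality of martingale increments and \eqref{eq:gain} give, for
\(i\le T-3\),
\[
 g_i+g_{i+1}+g_{i+2}\le\E\,\tau_\kappa(\nu_{L_i})+\kappa(I_{i+3}-I_i)
 \le2g_i+3\kappa q.
\]
Hence some \(j\in\{i+1,i+2\}\) satisfies
\(g_j-3\kappa q\le(g_i-3\kappa q)/2\). Since \(g_0\le nr^2\), after \(k_*\)
such steps we reach an index \(i\le2k_*\) with \(g_i\le3\kappa q+1\). For
\(L=L_i\), \eqref{eq:gain} gives \(\E\,\tau_\kappa(\nu_L)\le9\kappa q\).
Finally \(T\le C\log(en/\eta)\), so \(9\kappa\le\kappa_\eta\) if \(C_0\) is
large enough.
\end{proof}

\section{Recentring and the transport of one summand}\label{sec:one}

Throughout this section, \(\mu\) is centred and log-concave on \(\R^n\) with
covariance at most \(\Id\), and \(W_2\) is the quadratic Wasserstein distance.
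We need the following theorem of \citet[Corollary~1.2]{openai}. If a centred
log-concave law \(\pi\) with a density satisfies
\(\int e^{\ip ux^2/a^2}\dd\pi\le2\) for all unit vectors \(u\), then every
\(\nu\) with finite second moment satisfies
\begin{equation}\label{eq:T2}
 W_2^2(\nu,\pi)\le Ca^2\,\KL\nu\pi.
\end{equation}
For a degenerate \(\pi\), we apply this in the span of its support. Our next
step is to make \(\mu\) subgaussian by means of a convex penalty that is small
on stable pieces.

\begin{lemma}\label{lem:penalty}
If \(\kappa\ge\kappa_1\) and \(\nu\) has finite second moment, then
\begin{equation}\label{eq:uncentred}
 W_2^2(\nu,\mu)\le C\bigl(\kappa(\KL\nu\mu+1)+\tau_\kappa(\nu)+|m_\nu|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For an integer \(k\ge1\), let \(F_k\) be the set of barycentres of laws
\(\alpha\) with finite second moment and
\(\KL\alpha\mu+\tau_\kappa(\alpha)/\kappa\le k\). We claim that a subset of
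\(F_k\) with pairwise squared distances at least \(48\kappa k\) has at most
\(e^{4k}\) points.

Otherwise take \(M=\lceil e^{4k}\rceil\) such points \(z_i\), with
corresponding laws \(\alpha_i\). Choose an index \(\iota\) uniformly, draw
\(Y\) from \(\alpha_\iota\), and let \(\hat z\) be a point among the \(z_i\)
nearest to \(Y\). Then
\(|\hat z-z_\iota|^2\le2\ip{\hat z-z_\iota}{Y-z_\iota}\). Given \(\iota=i\),
the point \(\hat z\) is a label of entropy at most \(\log M\le5k\), so
Cauchy--Schwarz gives
\[
 \E\bigl[|\hat z-z_i|^2\bigm|\iota=i\bigr]\le4\psi_{\alpha_i}(5k)\le24\kappa k.
\]
Thus \(\Prob(\hat z\ne z_\iota)\le1/2\), and Fano's inequality gives
\(I(\iota;Y)\ge2k-\log2>k\). This contradicts \eqref{eq:chain}, by which
\(I(\iota;Y)\le\E\KL{\alpha_\iota}\mu\le k\). The claim follows.

Let \(N_k\subset F_k\) be a maximal set with this separation, put
\(N_0=\{0\}\), and define
\[
 \Phi(x)=\max_{k\ge0,\ z\in N_k}\Bigl\{\frac{|x|^2-|x-z|^2}{2\kappa}-3k\Bigr\}.
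\]
This is a locally finite maximum of affine functions, and
\(0\le\Phi\le|x|^2/(2\kappa)\). We show that
\begin{equation}\label{eq:Phi}
 \frac{|m_\alpha|^2}{2\kappa}-108\bigl(\KL\alpha\mu+1\bigr)
 \le\int\Phi\dd\alpha\le\frac{|m_\alpha|^2+\tau_\kappa(\alpha)}{2\kappa}+\frac12
\end{equation}
for every law \(\alpha\) with finite second moment.

For the upper bound, let \((K,Z)\) be a maximising pair at \(Y\sim\alpha\).
Both \(K\) and \(|Z|^2\) are integrable, because \(6\kappa K\le|Y|^2\) and
\(|Z|\le2|Y|\). Comparison with a geometric law gives \(H(K)\le\E K+1\), so
\(H(K,Z)\le5\E K+1\). Consequently
\[
 \E\bigl(2\ip ZY-|Z|^2\bigr)\le\E\bigl|\E[Y\mid K,Z]\bigr|^2
 \le|m_\alpha|^2+\tau_\kappa(\alpha)+\kappa(5\E K+1).
\]
Dividing by \(2\kappa\) and subtracting \(3\E K\) proves the bound.

For the lower bound, maximality of \(N_k\) gives
\(\Phi(x)\ge|x|^2/(2\kappa)-27k\) on \(F_k\). Apply
Proposition~\ref{prop:regular} to \(\alpha\) with \(\eta=1\) and
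\(q=\KL\alpha\mu+1\), which we may assume finite. The barycentre of
\(\alpha_L\) lies in \(F_{k_L}\), where
\(k_L=\lfloor\KL{\alpha_L}\mu+\tau_\kappa(\alpha_L)/\kappa\rfloor+1\), and
\(\E k_L\le4q\) by \eqref{eq:chain}. Jensen's inequality, first for \(\Phi\)
and then for \(|x|^2\), gives the lower bound in \eqref{eq:Phi}.

Lemma~\ref{lem:gauss}(a) gives \(\tau_\kappa(\mu)\le\kappa\) when \(C_0\) is
large enough, so \(\int\Phi\dd\mu\le1\). The log-concave law \(\pi\)
proportional to \(e^{-\Phi}\mu\) therefore has normalising constant in
\([e^{-1},1]\), and
\begin{equation}\label{eq:change}
 \KL\alpha\pi\le\KL\alpha\mu+\int\Phi\dd\alpha\le\KL\alpha\pi+1.
\end{equation}
Together with \eqref{eq:Phi}, this gives
\(|m_\alpha|^2\le216\kappa(\KL\alpha\pi+2)\). Taking for \(\alpha\) the law
\(\pi\) conditioned on a half-space, we find
\[
 \pi\{x:\ip ux\ge t\}\le e^{2-t^2/(216\kappa)}\qquad(|u|=1,\ t\ge0).
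\]
After centring, \(\pi\) thus satisfies the hypothesis of \eqref{eq:T2} with
\(a^2=C\kappa\). It follows that
\(W_2^2(\nu,\mu)\le C\kappa(\KL\nu\pi+\KL\mu\pi)\), and \eqref{eq:change} and
\eqref{eq:Phi} give \eqref{eq:uncentred}.
\end{proof}

The term \(|m_\nu|^2\) may be as large as the square of the entropy. We cannot
remove it by applying the lemma to the centred version of \(\nu\), which may
have infinite entropy. Adding a short exponential segment to both laws resolves
this.

\begin{lemma}\label{lem:centre}
If \(\kappa\ge\kappa_1\) and \(Y\sim\nu\) has finite second moment, then
\[
 W_2^2\bigl(\law(Y-m_\nu),\mu\bigr)\le C\bigl(\kappa(\KL\nu\mu+1)+\tau_\kappa(\nu)\bigr).
\]
\end{lemma}

\begin{proof}
Assume \(q=\KL\nu\mu+1<\infty\) and put \(w=m_\nu/q\), so that \(|w|\le C\) by
\eqref{eq:first}. Let \(X\sim\mu\), and let \(\zeta\) be an exponential variable
of mean \(1\), independent of \(X\) and \(Y\). Fix an absolute \(b>0\) with
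\(2b^2(1+|w|^2)\le1\), and set
\[
 X'=b\bigl(X-(\zeta-1)w\bigr),\qquad
 Y'=b\bigl(Y-(\zeta+q-1)w\bigr)=b\bigl(Y-m_\nu-(\zeta-1)w\bigr).
\]
Both vectors are centred, and \(X'\) is log-concave with covariance at most
\(\Id\). They are the images of \((X,\zeta)\) and \((Y,\zeta+q)\) under the
same map. Since \(\KL{\law(\zeta+q)}{\law(\zeta)}=q\), data processing gives
\(\KL{\law(Y')}{\law(X')}\le2q\).

A label \(L\) of \(Y'\) can be drawn from \(Y'\) with fresh randomness. Then
\(I(L;Y)\le I(L;Y')\) and
\[
 \E|\E[Y'\mid L]|^2\le2b^2\bigl(\E|\E[Y\mid L]-m_\nu|^2+|w|^2\bigr).
\]
Hence \(\tau_\kappa(\law(Y'))\le\tau_\kappa(\nu)+1\). Now apply
Lemma~\ref{lem:penalty} to \(\law(Y')\) and \(\law(X')\), and use
\[
 W_2\bigl(\law(Y-m_\nu),\mu\bigr)\le b^{-1}W_2\bigl(\law(Y'),\law(X')\bigr)+2|w|.
 \qedhere
\]
\end{proof}

\begin{proposition}[Transport of one summand]\label{prop:one}
Let \(\Lambda_\mu^*\) be the Cram\'er transform of \(\mu\). If \(0<\eta\le1\),
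\(q>0\) and \(\KL\nu\mu\le q\), then there are jointly distributed vectors
\(X,U,V\) with \(X\sim\mu\) and \(X+U+V\sim\nu\) such that
\[
 \E\Lambda_\mu^*(U)\le(1+\eta)q,\qquad \E V=0,\qquad
 \E|V|^2\le\frac{Cq}{\eta^2}\log^3\!\Bigl(\frac{en}{\eta\min\{q,1\}}\Bigr).
\]
\end{proposition}

\begin{proof}
Suppose first that \(q\ge1\). Let \(Y\sim\nu\), take \(L\) from
Proposition~\ref{prop:regular}, and put \(U=\E[Y\mid L]\). The variational
formula gives \(\Lambda_\mu^*(U)\le\KL{\nu_L}\mu\), whose mean is at most
\((1+\eta)q\) by \eqref{eq:chain}. On each atom of \(L\), couple \(Y-U\)
optimally with \(X\sim\mu\), and set \(V=Y-U-X\). Then \(\E V=0\), and
Lemma~\ref{lem:centre} with \(\kappa=\kappa_\eta\) gives
\(\E|V|^2\le C\kappa_\eta q\).

If \(q<1\), put \(N=\lceil1/q\rceil\) and apply the case just proved to
\(\nu^{\otimes N}\) and \(\mu^{\otimes N}\) on \(\R^{nN}\), with entropy bound
\(Nq\ge1\). The Cram\'er transform and the squared norm are sums over the \(N\)
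blocks. The components of \((X,U,V)\) in an independent, uniformly chosen block
therefore have the required properties.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:transport}}\label{sec:proofs}

We return to the law \(\mu\) of the sum \eqref{eq:sum}, and write \(\mu_j\) for
the law of the \(j\)th summand.

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
Merge consecutive summands, closing a group as soon as the trace of its
covariance reaches \(\varepsilon\). Convolution preserves log-concavity, so we
may assume that \(\Cov X_j\preceq2\varepsilon\,\Id\) and
\(J\le n/\varepsilon+1\).

Let \((Y_1,\dots,Y_J)\) have density
\((\mathrm d\nu/\mathrm d\mu)(y_1+\dots+y_J)\) relative to
\(\mu_1\otimes\dots\otimes\mu_J\). Then \(\sum_jY_j\sim\nu\). If \(\nu_j\) is
the conditional law of \(Y_j\) given \(Y_1,\dots,Y_{j-1}\), the chain rule
gives \(\sum_j\E\KL{\nu_j}{\mu_j}\le p\). Thus the numbers
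\[
 q_j=\KL{\nu_j}{\mu_j}+\eta p/J
\]
satisfy \(\sum_j\E q_j\le(1+\eta)p\) and \(q_j\ge\eta\varepsilon/(2n)\).

For almost every past \((Y_1,\dots,Y_{j-1})\), apply
Proposition~\ref{prop:one} to \(\nu_j\) and \(\mu_j\), rescaled by
\((2\varepsilon)^{-1/2}\), with \(q=q_j\). The conclusions of the proposition
are Borel conditions on the past and on the law of the triple. By the
Jankov--von Neumann theorem, this law can be chosen measurably. Given
\((Y_1,\dots,Y_J)\), draw the triples \((X_j,U_j,V_j)\) independently from the
chosen laws conditioned on \(X_j+U_j+V_j=Y_j\).

Given the first \(j-1\) triples, \(Y_j\) has law \(\nu_j\), so the \(j\)th
triple has its chosen law. In particular, the \(X_j\) are independent with laws
\(\mu_j\), and the \(V_j\) are martingale differences. Let \(S,U,V\) be the
three sums over \(j\). Logarithmic Laplace transforms add under convolution, so
\(\Lambda^*(U)\le\sum_j\Lambda^*_{\mu_j}(U_j)\). We obtain
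\[
 \E\Lambda^*(U)\le(1+\eta)^2p,\qquad
 \E|V|^2=\sum_j\E|V_j|^2
 \le\frac{C\varepsilon}{\eta^2}\log^3\!\Bigl(\frac{en}{\eta\varepsilon}\Bigr)\,p.
\]
Replacing \(\eta\) by \(\eta/3\) gives \eqref{eq:transport}.
\end{proof}

\begin{corollary}\label{cor:chernoff}
Let \(S\) be as in \eqref{eq:sum}, with
\(\varepsilon\le c\eta^4\log^{-3}(en/\eta)\) and \(0<\eta\le1\). Let
\(T\subset\R^n\) be bounded, and suppose that
\(f(y)-f(x)\le\sup_{\theta\in T}\ip\theta{y-x}\) for all \(x,y\). For \(p\ge1\)
and \(\lambda>0\),
\[
 \Prob\Bigl(f(S)-\E f(S)>\frac{(1+\eta)p+\sup_{\theta\in T}\Lambda(\lambda\theta)}{\lambda}
 +\eta\sqrt p\,\sup_{\theta\in T}|\theta|\Bigr)\le e^{-p}.
\]
\end{corollary}

\begin{proof}
If the event has larger probability, apply Theorem~\ref{thm:transport} to the
law \(\nu\) of \(S\) conditioned on it. The assumption on \(\varepsilon\) gives
\(\E|V|^2\le\eta^2p\). Since
\(\lambda\ip\theta U\le\Lambda^*(U)+\Lambda(\lambda\theta)\), the difference
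\(\int f\dd\nu-\E f(S)\) is at most the threshold that defines the event, which
is a contradiction.
\end{proof}

To prove Theorem~\ref{thm:main}, we must absorb the Euclidean error \(V\) into
a centroid body. For \(q\ge2\), let
\(Z_q^\circ=\{\theta:\|\ip\theta S\|_q\le1\}\), which is contained in the
Euclidean unit ball. For \(\theta\in Z_q^\circ\), \citet[Lemma~3.1]{zhang}
gives \(\Lambda(\lambda\theta)\le1+\lambda\) at \(\lambda=(q+1)/(2e)\). By
convexity,
\begin{equation}\label{eq:laplace}
 \Lambda\bigl(q\theta/(2e)\bigr)\le q\qquad(\theta\in Z_q^\circ).
\end{equation}
The variational formula and the chain rule then show that any random
\(\xi\in Z_q^\circ\) and any \(Y\) of finite entropy satisfy
\begin{equation}\label{eq:payoff}
 \frac q{2e}\,\E\ip\xi Y\le q+\KL{\law(Y)}\mu+I(\xi;Y).
\end{equation}
The next lemma says that a random element of \(Z_q^\circ\) can be described to
within a small Euclidean error at information cost \(q\). Its proof uses the
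posterior sampling identity behind the Bayesian approach to majorising measures
of \citet{zadik}.

\begin{lemma}\label{lem:describe}
Let \(\theta\) take finitely many values in \(Z_q^\circ\). There is a random
vector \(O\), generated from \(\theta\) and independent noise, such that
\[
 I(O;\theta)\le q,\qquad \E|\theta-\E[\theta\mid O]|^2\le C\log(en)/q.
\]
\end{lemma}

\begin{proof}
If \(H(\theta)\le q\), take \(O=\theta\). Otherwise let \(O_s=s\theta+G\), with
\(G\) an independent standard Gaussian vector, and put
\(\epsilon(s)=\E|\theta-\E[\theta\mid O_s]|^2\). The function \(\epsilon\) is
nonincreasing, and \(I(O_s;\theta)=\int_0^st\,\epsilon(t)\dd t\) by
\citet{gsv}. As this information tends to \(H(\theta)\), it equals \(q\) at some
\(s_0\).

For \(s\le s_0\), draw \(\theta'\) from the conditional law of \(\theta\) given
\(O_s\). The vector \(\theta-\E[\theta\mid O_s]\) is orthogonal to \(O_s\) in
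\(L^2\), which gives \(s\,\epsilon(s)=\E\ip{\theta'}G\). Moreover,
\(I(\theta';G)\le I(\theta';O_s)\le q\). Lemma~\ref{lem:gauss}(b) and
\eqref{eq:payoff} therefore give \(s\,\epsilon(s)\le C\sqrt{\log(en)}\).
Integrating, we get \(s_0\ge cq/\sqrt{\log(en)}\). Monotonicity gives
\(\epsilon(s_0)\le2q/s_0^2\), so \(O=O_{s_0}\) is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take \(\varepsilon=\log^{-4}(en)\) and \(\mu(A)>0\). Put
\(q=\max\{2p,-\log\mu(A)\}\), and let \(\|\cdot\|\) be the norm with unit ball
\(Z_q\). Theorem~\ref{thm:transport}, applied to \(\mu(\,\cdot\mid A)\) with
\(\eta=1\), gives a vector \(Y=S+U+V\) with this law such that
\[
 \E\Lambda^*(U)\le2q,\qquad \E|V|^2\le Cq/\log(en).
\]
Choose a finitely valued function \(\theta\in Z_q^\circ\) of \(Y-S\) with
\(\|Y-S\|\le2\ip\theta{Y-S}\). Take \(O\) from Lemma~\ref{lem:describe}, put
\(\hat\theta=\E[\theta\mid O]\), and write
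\[
 \ip\theta{Y-S}=\ip{\hat\theta}Y-\ip{\hat\theta}S
 +\ip{\theta-\hat\theta}U+\ip{\theta-\hat\theta}V.
\]
Data processing bounds \(I(\hat\theta;Y)\) and \(I(\hat\theta;S)\) by \(q\), so
the first two terms have expectation at most \(C\) by \eqref{eq:payoff}. Since
\((\theta-\hat\theta)/2\in Z_q^\circ\), \eqref{eq:laplace} bounds the third term
by \(4e(1+\Lambda^*(U)/q)\). The fourth has expectation at most \(C\) by
Cauchy--Schwarz. Hence
\begin{equation}\label{eq:W1}
 \E\|Y-S\|\le C_1
\end{equation}
for an absolute constant \(C_1\), and \(\mu(A+2C_1Z_q)\ge1/2\). The moment
comparison for real log-concave variables gives \(Z_q\subset C(q/p)Z_p\). This
proves \eqref{eq:CI} when \(q=2p\).

Suppose now that \(q>2p\), so that \(\mu(A)=e^{-q}\). We move only a fraction
\(t=2p/q\) of the way towards \(\mu\). Choose a norm \(N\) with
\(\|\cdot\|\le N\le2\|\cdot\|\) whose square is uniformly convex and smooth away
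from the origin. Between two compactly supported laws with densities, the
optimal plan for the cost \(N(x-y)^2\) is unique \citep{gm}. Along the linear
interpolation of this plan, entropy relative to Lebesgue measure is convex, by
the theorem of Cordero-Erausquin, Sturm and Villani \citep[p.~908]{villani};
see also \citet{ohta}. Since \(\mu\) has a convex potential, the same holds for
\(\KL\cdot\mu\).

By \eqref{eq:W1}, there is an event of probability at least \(1/2\) on which
\(N(Y-S)\le8C_1\) and both vectors lie in a fixed compact subset of the interior
of the support of \(\mu\). Take the optimal plan between the conditional laws of
\(Y\) and \(S\) on this event. Condition that plan on
\(\{N(x-y)\le16C_1\}\), a set of mass at least \(3/4\). The conditioned plan is
again optimal between its marginals, which satisfy
\[
 \alpha_0(A)=1,\qquad \alpha_0\le4e^q\mu,\qquad \alpha_1\le4\mu.
\]
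Its interpolant \(\alpha_t\) is carried by \(A+16C_1tZ_q\), and convexity gives
\(\KL{\alpha_t}\mu\le(1-t)q+\log4\). A set that carries \(\alpha_t\) has
\(\mu\)-measure at least \(e^{-\KL{\alpha_t}\mu}\). Since \(tZ_q\subset CZ_p\),
we conclude that
\[
 \mu(A+CZ_p)\ge\tfrac14e^{2p}\mu(A)\ge e^p\mu(A),
\]
which completes the proof of \eqref{eq:CI}.

For a symmetric isotropic log-concave law, \eqref{eq:CI} and a Cheeger
inequality with an absolute constant together imply \eqref{eq:IC}
\citep[Section~3]{lw}. The Cheeger inequality is the KLS theorem \citep{bkl}.
\end{proof}

\begin{remark}
The coefficient of \(p\) in the first inequality of \eqref{eq:transport} cannot
tend to a number smaller than one. The standard Gaussian law has the form
\eqref{eq:sum} for every \(\varepsilon\), and \(\Lambda^*(x)=|x|^2/2\). Its
translate by a vector \(m\) of length \(\sqrt{2p}\) has relative entropy \(p\).
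Any coupling as in Theorem~\ref{thm:transport} has \(\E U=m-\E V\), so
\(\E|V|^2\le\eta^2p\) forces \(\E\Lambda^*(U)\ge(1-\eta/\sqrt2)^2p\).
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem[arXiv:2612.43060(2026)]{harge}
\emph{A quantitative reverse Harg\'e inequality and applications in convex
geometry}. Preprint, arXiv:2612.43060, 2026.

\bibitem[Austin(2019)]{austin}
T.~Austin. The structure of low-complexity Gibbs measures on product spaces.
\emph{Ann. Probab.} 47 (2019), 4002--4023.

\bibitem[Balasubramanian and Kasiviswanathan(2026)]{bk}
K.~Balasubramanian and S.~Kasiviswanathan. A dimension-free bound on the
Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728, 2026.

\bibitem[Bizeul and Klartag(2025)]{bizk}
P.~Bizeul and B.~Klartag. Distances between non-symmetric convex bodies:
optimal bounds up to polylog factors. Preprint, 2025.

\bibitem[Bizeul et~al.(2026)]{bkl}
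P.~Bizeul, B.~Klartag and J.~Lehec. Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474v1, 2026.

\bibitem[Bobkov and Ledoux(1997)]{bl}
S.~Bobkov and M.~Ledoux. Poincar\'e's inequalities and Talagrand's
concentration phenomenon for the exponential distribution.
\emph{Probab. Theory Related Fields} 107 (1997), 383--400.

\bibitem[Eldan(2013)]{eldan13}
R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic
localization scheme. \emph{Geom. Funct. Anal.} 23 (2013), 532--569.

\bibitem[Eldan(2020)]{eldan20}
R.~Eldan. Taming correlations through entropy-efficient measure decompositions
with applications to mean-field approximation.
\emph{Probab. Theory Related Fields} 176 (2020), 737--755.

\bibitem[Eldan and Lehec(2014)]{el}
R.~Eldan and J.~Lehec. Bounding the norm of a log-concave vector via thin-shell
estimates. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in
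Math. 2116, Springer, 2014, 107--122.

\bibitem[Gangbo and McCann(1996)]{gm}
W.~Gangbo and R.~J. McCann. The geometry of optimal transportation.
\emph{Acta Math.} 177 (1996), 113--161.

\bibitem[Guo et~al.(2005)]{gsv}
D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square
error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51 (2005),
1261--1282.

\bibitem[Klartag and Lehec(2025)]{kl}
B.~Klartag and J.~Lehec. Isoperimetric inequalities in high-dimensional convex
sets. \emph{Bull. Amer. Math. Soc.} 62 (2025), 575--642.

\bibitem[Lata{\l}a and Wojtaszczyk(2008)]{lw}
R.~Lata{\l}a and J.~O. Wojtaszczyk. On the infimum convolution inequality.
\emph{Studia Math.} 189 (2008), 147--187.

\bibitem[Letwin(2026)]{letwin}
B.~Letwin. The KLS constant is \(O(\log^{1/4}n)\). arXiv:2607.24164, 2026.

\bibitem[Marton(1996)]{marton}
K.~Marton. Bounding \(\bar d\)-distance by informational divergence: a method
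to prove measure concentration. \emph{Ann. Probab.} 24 (1996), 857--866.

\bibitem[Maurey(1991)]{maurey}
B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.} 1 (1991),
188--197.

\bibitem[Ohta(2009)]{ohta}
S.~Ohta. Finsler interpolation inequalities.
\emph{Calc. Var. Partial Differential Equations} 36 (2009), 211--249.

\bibitem[OpenAI(2026)]{openai}
OpenAI. A dimension-free logarithmic Sobolev inequality for subgaussian
log-concave measures. Preprint, 23 September 2026,
\url{https://github.com/openai/math}.

\bibitem[Song and Zhang(2026)]{sz}
Z.~Song and X.~Zhang. An \(O(1)\) bound for the KLS constant.
arXiv:2610.01447v2, 2026.

\bibitem[Villani(2009)]{villani}
C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem[Zadik(2026)]{zadik}
I.~Zadik. A Bayesian proof and interpretation of Talagrand's majorizing measure
theorem. arXiv:2605.30321, 2026.

\bibitem[Zhang(2026)]{zhang}
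H.~Zhang. Weak and strong moments of log-concave measures. arXiv:2611.18867,
2026.
\end{thebibliography}

\end{document}
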